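# An elementary proof of the strong Boyland conjecture on the closed annulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conejeros and Tal proved that the rotation number of a fully supported invariant measure of an annulus homeomorphism is never an endpoint of a non-trivial rotation set. We give a short proof that uses no maximal isotopies, transverse foliations, forcing theory or horseshoes. Franks' version of the Poincaré–Birkhoff theorem supplies one periodic point, and the rest is classical plane topology. The proof also gives an inequality valid for every invariant measure.

## 1. Introduction

Let $\mathbb A=(\mathbb R/\mathbb Z)\times[0,1]$, with universal cover $\pi:\mathbb R\times[0,1]\to\mathbb A$. Write $T(s,t)=(s+1,t)$ and $p_1(s,t)=s$. Throughout, $f$ is a homeomorphism of $\mathbb A$ isotopic to the identity and $F$ is a lift of $f$.

The function $p_1\circ F-p_1$ descends to $\mathbb A$. Its integral against an $f$-invariant Borel probability measure $\mu$ is the *rotation number* $\operatorname{rot}(\mu)$. These numbers form a compact interval $\operatorname{Rot}(F)=[\alpha,\beta]$. If $F^q(z)=T^p(z)$ with $q\ge1$, then $\pi(z)$ is a *periodic point of rotation number* $p/q$.

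We prove the strong form of Boyland's conjecture, which is Theorem A of [CT].

**Theorem 1 (Conejeros–Tal).** *If $\alpha<\beta$ and $\mu$ is an $f$-invariant Borel probability measure with full support, then $\alpha<\operatorname{rot}(\mu)<\beta$.*

### Previous work

Addas-Zanata and Tal [AT] obtained partial results for maps with a transitive lift. Le Calvez and Tal [LT1, Corollary B] used their forcing theory to show that $\operatorname{rot}(\mu)$ cannot be a rational endpoint. Conejeros and Tal [CT] proved the general case, and theirs is the only proof of it that I know. It relies on:

- the existence of maximal isotopies (Jaulent; Béguin, Crovisier and Le Roux);
- Le Calvez's equivariant Brouwer foliation theorem;
- the forcing lemma and the structure theory of transverse loops from [LT1];
- the horseshoe theorem of [LT2];
- Atkinson's lemma, and Franks' theorem stated below.

### What is new

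Of these ingredients we keep only Franks' theorem, and we use it only to obtain one periodic point. Rational and irrational endpoints are treated together. We deduce Theorem 1 from the following inequality, which appears to be new and has no recurrence or support hypothesis.

**Theorem 2.** *Every periodic point of $f$, of rotation number $r$ say, has a neighbourhood $V$ such that every $f$-invariant Borel probability measure $\mu$ satisfies*
$$\alpha+(r-\alpha)\,\mu(V)\ \le\ \operatorname{rot}(\mu)\ \le\ \beta-(\beta-r)\,\mu(V).$$

The main step, Proposition 4, says that no orbit travels between two lifts of a small disk around the periodic point at average speed greater than $\beta$. If one did, there would be a fastest such trip. Copies of that trip would form a sequence of lines, and its starting point would lie on both sides of the last line.

The strategy of deducing Boyland's conjecture from a bound on displacements comes from the torus case [A, LT1]. Chains of disks in this subject go back to Franks, and our smallness condition on the disk resembles one used by Passeggi and Tal [PT]. We do not discuss Theorems B–D of [CT].

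### Results used

Apart from the Jordan–Schoenflies theorem, we use two classical results. We say that a compact set *does not separate* two points if both lie in one component of its complement.

**Janiszewski's theorem** (see [P, §1.1]). *Let $X,Y$ be compact subsets of the 2-sphere with $X\cap Y$ connected. If neither $X$ nor $Y$ separates two given points, then $X\cup Y$ does not separate them.*

**Franks' theorem** ([F, Theorem 2.2 and Corollary 2.4]; see [K, §2] for this formulation). *If every point of $\mathbb A$ is chain recurrent for $f$, then every rational number in $(\alpha,\beta)$ is the rotation number of a periodic point.*

## 2. A lemma in plane topology

We work in the sphere $\mathbb R^2\cup\{\infty\}$. Put
$$S=\mathbb R\times(-1,2),\qquad P^-=\mathbb R\times(-\infty,-1],\qquad P^+=\mathbb R\times[2,\infty).$$

A *hinged line* is a union $\Lambda=L\cup R$ of two arcs in $S\cup\{\infty\}$ with the following properties:

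- both arcs run from a point $x\in S$, the *hinge*, to $\infty$;
- $L\cap R=\{x,\infty\}$;
- $p_1\to-\infty$ along $L$, and $p_1\to+\infty$ along $R$.

Thus $\Lambda$ is a Jordan curve separating $P^-$ from $P^+$. A point off $\Lambda$ is *below* $\Lambda$ if it is on the side of $P^-$, and *above* $\Lambda$ otherwise.

We shall twice use the following case of Janiszewski's theorem.

**(J)** *Let $K$ be a compact connected set containing $x$ and $\infty$. If neither $K\cup L$ nor $K\cup R$ separates two given points, then they lie on the same side of $\Lambda$.*

Indeed, $(K\cup L)\cap(K\cup R)=K$ is connected.

In the next lemma $L$ may cross $L'$, and $R$ may cross $R'$.

**Lemma 3.** *Let $\Lambda=L\cup R$ and $\Lambda'=L'\cup R'$ be hinged lines with hinges $x$ and $x'$. Suppose that $L\cap R'=L'\cap R=\{\infty\}$ and that $x'$ is above $\Lambda$.*

*(a) Let $y$ be below $\Lambda$. Suppose that $y$ belongs to connected sets $C^+,C^-\subset\mathbb R^2$, where $C^+$ is unbounded to the right and misses $L\cup L'$, and $C^-$ is unbounded to the left and misses $R\cup R'$. Then $y$ is below $\Lambda'$.*

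*(b) The hinge $x$ is below $\Lambda'$.*

*Proof.* (a) Fix $o\in P^-$. Let $K$ be the set of points on or above $\Lambda$. It is compact and connected, and it contains $x'$ and $\infty$.

The set $L\cup L'$ does not separate $y$ from $o$, because from a point of $C^+$ far enough to the right one can go straight down to $P^-$. Nor does $\Lambda$ separate $y$ from $o$. The intersection $\Lambda\cap(L\cup L')=L$ is connected, so Janiszewski's theorem gives a path from $y$ to $o$ that avoids $\Lambda\cup L'$. This path stays below $\Lambda$, and hence avoids $K\cup L'$.

In the same way, using $C^-$, we find a path from $y$ to $o$ that avoids $K\cup R'$. By (J) applied to $\Lambda'$, the points $y$ and $o$ lie on the same side of $\Lambda'$.

(b) Since $x\in L\cap R$, we have $x\notin\Lambda'$. By the Schoenflies theorem, $x$ has a connected open neighbourhood $W$, disjoint from $\Lambda'$, such that $W\setminus L$ and $W\setminus R$ are connected. Choose $y\in W$ below $\Lambda$, and apply (a) with
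$$C^+=(W\cup R)\setminus L,\qquad C^-=(W\cup L)\setminus R.$$
Then $y$ is below $\Lambda'$, and hence so is all of $W$. ∎

## 3. A speed limit near a fixed point

Let $G$ be a lift of a homeomorphism of $\mathbb A$ isotopic to the identity. For $n\ge0$ put
$$M_n=M_n(G)=\max\,(p_1\circ G^n-p_1).$$
Extend $G$ to $\mathbb R^2$ by setting $G(s,t)=G(s,0)+(0,t)$ for $t\le0$ and $G(s,t)=G(s,1)+(0,t-1)$ for $t\ge1$. The extension commutes with $T$, preserves $S$, $P^-$ and $P^+$, and has the same numbers $M_n$. We let $G$ and $T$ fix $\infty$.

Suppose that $G$ fixes a point $z\in\mathbb R\times[0,1]$. Let $B$ be the open Euclidean disk of radius $1/3$ about $z$. Its translates $T^j(B)$ are pairwise disjoint. Choose a closed Euclidean disk $D$ about $z$ so small that
$$G^n(D)\subset B\qquad\text{for } |n|\le3. \tag{1}$$
Call $(n,j)\in\mathbb Z^2$ a *return* if $G^n(D)\cap T^j(D)\neq\emptyset$. By (1), every return with $|n|\le 3$ has $j=0$.

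**Proposition 4.** *Suppose that $b\ge1$ and $\limsup M_n/n\le b$. Then every return $(n,j)$ with $n\ge1$ satisfies $j\le bn$.*

*Proof.* Suppose not. Every return with $n\ge 1$ satisfies $j\le M_n+1$. So for each $\varepsilon>0$, only finitely many of them have $j/n\ge b+\varepsilon$. Hence some return $(N,J)$ maximizes $j/n$ among the returns with $n\ge1$. Put
$$\lambda=J/N>b\ge 1.$$
Then $J>N\ge4$.

**Step 1: chains of disks.** For $(n,j)\in\mathbb Z^2$ let
$$D(n,j)=G^{-n}T^j(D),$$
the set of points that lie in $T^j(D)$ at time $n$. It is a closed topological disk in $S$ containing $z_j:=T^j(z)$. Two disks $D(n,j)$ and $D(n',j')$ meet exactly when $(n'-n,\,j'-j)$ is a return. Define the left and right chains
$$\mathcal L(n,j)=\bigcup_{k\ge0}D(n-kN,\,j-kJ),\qquad \mathcal R(n,j)=\bigcup_{k\ge0}D(n+kN,\,j+kJ).$$
Consecutive disks of a chain meet, so chains are path connected.

Put $c_k=kJ-M_{kN}-1$. Then $c_k\to+\infty$, because $\lambda>b$. We have $p_1\ge p_1(z)+c_k$ on $D(kN,kJ)$, and $p_1\le p_1(z)-c_k$ on $D(-kN,-kJ)$. Each map $G^{-n}T^j$ moves points a bounded distance. Hence $p_1$ tends uniformly to $-\infty$ along the disks of any left chain, and to $+\infty$ along those of any right chain.

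Call $d(n,j)=n-j/\lambda$ the *delay* of $(n,j)$. We claim that
$$\mathcal L(n,j)\cap\mathcal R(n',j')=\emptyset\qquad\text{if}\quad d(n',j')<d(n,j),\quad n'\ge n-3,\quad j'\ne j. \tag{2}$$
Suppose that the $k$-th disk of the left chain meets the $k'$-th disk of the right chain. Then
$$(m,i)=(n'-n,\ j'-j)+(k+k')(N,J)$$
is a return, and the inequality between the delays gives $i>\lambda m$. Since $\lambda$ is maximal, $m\le0$. As $N\ge4$ and $n'-n\ge-3$, this forces $k=k'=0$ and $|m|\le3$. Therefore $j'-j=i=0$, which proves (2).

The conclusion $k=k'=0$ did not use $j'\neq j$. So the same argument gives
$$\mathcal L(1,0)\cap\mathcal R(-1,0)=D(1,0)\cap D(-1,0). \tag{3}$$

**Step 2: a sequence of hinged lines.** Each of the sets $\mathcal L(1,0)\cup\{\infty\}$ and $\mathcal R(-1,0)\cup\{\infty\}$ contains a path, and hence an arc, from $z$ to $\infty$. By (3), the common points of these two arcs other than $\infty$ form a compact subset of $D(1,0)\cap D(-1,0)$. Let $x$ be the last of them along the first arc. The two subarcs from $x$ to $\infty$ form a hinged line $\Lambda=L\cup R$.

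Put $n_j=\lfloor j/\lambda\rfloor$ and $h_j=G^{-n_j}T^j$. Then
$$n_0=0,\qquad n_J=N,\qquad n_{j+1}-n_j\in\{0,1\}.$$
Let $\Lambda_j=L_j\cup R_j$ be the hinged line $h_j(\Lambda)$, with hinge $x_j=h_j(x)$. Apart from $\infty$, the arcs $L_j$ and $R_j$ lie respectively in
$$\mathcal L_j:=\mathcal L(n_j+1,\,j)\qquad\text{and}\qquad \mathcal R_j:=\mathcal R(n_j-1,\,j).$$
The pairs $(n_j+1,j)$ have positive delay, the pairs $(n_j-1,j)$ have negative delay, and $(0,0)$ and $(N,J)$ have delay zero. So (2) gives
$$\mathcal L_i\cap\mathcal R_j=\emptyset\qquad\text{if } |i-j|=1, \tag{4}$$
$$\mathcal L_j\cap\mathcal R(N,J)=\emptyset=\mathcal L(0,0)\cap\mathcal R_j\qquad\text{if } 0<j<J, \tag{5}$$
$$\mathcal L_1\cap\mathcal R(0,0)=\emptyset=\mathcal L(N,J)\cap\mathcal R_{J-1}. \tag{6}$$
Since $D(n,j)\subset\mathcal L(n,j)\cap\mathcal R(n,j)$, it follows from (5) and (6) that
$$D(0,0)\cap\Lambda_1=\emptyset=D(N,J)\cap\Lambda_{J-1}. \tag{7}$$

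**Step 3: if $|i-j|=1$, then $x_j$ and $z_j$ lie off $\Lambda_i$ and on the same side of it.** Let $K$ be the complement of $h_j(B)$ in the sphere. It is compact and connected, and it contains $\infty$. It also contains $x_i$, because $x_i\in D(n_i+1,i)$ and so, by (1),
$$h_j^{-1}(x_i)\in T^{i-j}G^{\,n_j-n_i-1}(D)\subset T^{i-j}(B).$$
Each of the disks $D(n_j-1,j)$ and $D(n_j+1,j)$ contains both $x_j$ and $z_j$, and each misses $K$ by (1). By (4), the first also misses $L_i$ and the second also misses $R_i$. The assertion now follows from (J).

**Step 4: the contradiction.** By Step 3, $z_1\notin\Lambda_0$. After conjugating by $(s,t)\mapsto(s,1-t)$ if necessary, we may assume that $z_1$ is above $\Lambda_0$.

The map $h_j$ preserves $P^+$, and it sends $z_1$ to $z_{j+1}$ because $G$ fixes $z$. So $z_{j+1}$ is above $\Lambda_j$ for every $j$. By Step 3, so is $x_{j+1}$. Together with (4), this shows that Lemma 3 applies to every pair $(\Lambda_j,\Lambda_{j+1})$.

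Choose $y\in D(0,0)\cap D(N,J)$. By Lemma 3(b), $x_0$ is below $\Lambda_1$. By Step 3 so is $z_0$, and by (7) so is $y$.

By (5), we may apply Lemma 3(a) with $C^+=\mathcal R(N,J)$ and $C^-=\mathcal L(0,0)$ to the pairs $(\Lambda_j,\Lambda_{j+1})$, for $j=1,\dots,J-2$ in turn. Hence $y$ is below $\Lambda_{J-1}$.

On the other hand, the disk $D(N,J)$ contains $y$ and $z_J$, and it misses $\Lambda_{J-1}$ by (7). Since $z_J$ is above $\Lambda_{J-1}$, so is $y$. This is a contradiction. ∎

## 4. Proofs of the theorems

*Proof of Theorem 2.* It suffices to find a neighbourhood on which the upper bound holds. The lower bound then follows by passing to $F^{-1}$ and intersecting the two neighbourhoods. The upper bound is trivial if $r=\beta$, so assume $r<\beta$.

We first recall why $\limsup M_n(F)/n\le\beta$. Take orbit segments of length $n$ that realize $M_n(F)$, along a subsequence that realizes the upper limit. Any weak-$*$ limit of their empirical measures is invariant, and its rotation number is that upper limit.

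Let $z$ lift the periodic point. Choose a multiple $q$ of its period so large that $b:=q(\beta-r)\ge1$. Put $p=qr$ and $G=T^{-p}F^q$. Then $G(z)=z$, and the numbers $M_n=M_n(G)=M_{qn}(F)-np$ satisfy $\limsup M_n/n\le b$. So Proposition 4 applies to a disk $D$ chosen as in (1). Set
$$V=\pi\bigl(D\cap G^{-1}(D)\cap(\mathbb R\times[0,1])\bigr),\qquad e_n=\max_{0\le m\le n}(M_m-bm).$$
Then $V$ is a neighbourhood of $\pi(z)$, and $0\le e_n=o(n)$.

Fix $n\ge 1$ and $w\in\mathbb R\times[0,1]$. Let $k(w)$ be the number of $m\in\{0,\dots,n-1\}$ with $\pi(G^m(w))\in V$. We claim that
$$p_1(G^n(w))-p_1(w)\ \le\ b\,\bigl(n-k(w)\bigr)+2e_n+1. \tag{8}$$

Let $m_0<\dots<m_\ell$ be the times in $\{0,\dots,n\}$ at which the $G$-orbit of $w$ lies in a translate of $D$, say $G^{m_i}(w)\in T^{j_i}(D)$. If there are no such times, then $k(w)=0$ and (8) is clear. Otherwise Proposition 4 gives
$$j_{i+1}-j_i\le b\,(m_{i+1}-m_i)\qquad(0\le i<\ell).$$
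For the $k(w)$ indices $i<\ell$ that correspond to visits to $V$, we have $m_{i+1}-m_i=1$ and $j_{i+1}-j_i=0$. Summing, and using $\operatorname{diam}D<1$, we get
$$p_1(G^{m_\ell}(w))-p_1(G^{m_0}(w))\ \le\ j_\ell-j_0+1\ \le\ b\,\bigl(m_\ell-m_0-k(w)\bigr)+1.$$
The initial and final parts of the orbit segment contribute at most $bm_0+e_n$ and $b(n-m_\ell)+e_n$. This proves (8).

Both sides of (8) depend only on $\pi(w)$. Integrating against an invariant probability measure $\mu$ gives
$$nq\,\bigl(\operatorname{rot}(\mu)-r\bigr)\ \le\ nq\,(\beta-r)\bigl(1-\mu(V)\bigr)+2e_n+1.$$
Dividing by $nq$ and letting $n\to\infty$, we obtain $\operatorname{rot}(\mu)\le\beta-(\beta-r)\mu(V)$. ∎

*Proof of Theorem 1.* Since $\mu$ has full support, Poincaré recurrence shows that every point is non-wandering, and hence chain recurrent. By Franks' theorem there is a periodic point with rotation number $r\in(\alpha,\beta)$. The neighbourhood $V$ given by Theorem 2 has $\mu(V)>0$, again by full support. Therefore $\alpha<\operatorname{rot}(\mu)<\beta$. ∎
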